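\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\PSH}{\textup{PSH}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dist}{\operatorname{dist}}

\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black}

\begin{document}

\title{K\"ahler-Ricci flow: from cusps to cigars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The K\"ahler-Ricci flow emanating from a positive closed current erases its logarithmic singularities in finite time. We study the geometry of this event. For simple normal crossing divisorial singularities, the cusp along a component of multiplicity $m$ contracts at time $m$. Just afterwards the curvature has exact order $(t-m)^{-2}$, and the blow-up limits are products of cigar solitons with flat space. For an arbitrary current with a positive Lelong number, the twisted scalar curvature blows up at least at this rate at the smoothing time. We prove a matching upper bound, up to a logarithmic factor, for large classes of analytic singularities.
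\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The K\"ahler-Ricci flow can be started from any positive closed current in a K\"ahler class \cite{GZ17,DNL17}, so it gives a canonical and geometric regularization of such currents. Fix a compact K\"ahler manifold $(X,\omega)$ of dimension $n$, a smooth volume form $dV_X$ and $\f_0\in\PSH(X,\omega)$. Let $\f_t$ be the maximal solution of
\[
(\omega+dd^c\f_t)^n=e^{\dot\f_t}dV_X
\]
with initial datum $\f_0$. On a Zariski open set, $\omega_t=\omega+dd^c\f_t$ is a K\"ahler form and
\begin{equation}\label{eq:KR}\tag{KR}
\frac{\partial\omega_t}{\partial t}=-\Ric(\omega_t)+\eta,\qquad \eta:=\Ric(dV_X).
\end{equation}
We use the conventions $dd^c=i\partial\bar\partial$, $\Ric(\omega_t)=-dd^c\log\omega_t^n$, and $R=\tr_{\omega_t}\Ric(\omega_t)$ for the scalar curvature. By \cite[Theorem B]{DGL26b}, the flow is smooth on all of $X$ exactly when $t$ exceeds the Arnold multiplicity $\la(\f_0)=\inf\{t>0,\ e^{-\f_0/t}\in L^1\}$.

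\smallskip

Di Nezza, Guedj and Lu \cite{DGL26a} have described the flow when $\f_0=\sum_j m_j\log|s_j|^2$ and the divisors $D_j=(s_j=0)$ are ample with simple normal crossings. The metric has a Poincar\'e cusp along $D_j$ until time $m_j$, and it is smooth across $D_j$ afterwards. So $D_j$ lies at infinite distance at time $m_j$, and at finite distance an instant later. The estimates of \cite{DGL26a} degenerate exponentially at that moment, and they do not say how the singularity disappears.

The question has been studied on Riemann surfaces. Topping \cite{Top12} constructed a Ricci flow which instantly contracts a hyperbolic cusp, and Topping and Yin \cite{TY20} proved that its curvature decays like $t^{-2}$. Our main result answers the question in all dimensions, with the exact constant and the singularity model. The model is built from Hamilton's cigar soliton
\[
\omega_{\rm cig}(s)=\frac{i\,dZ\wedge d\bar Z}{|Z|^2+e^s},\qquad (Z,s)\in\C\times\R .
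\]

\begin{thmA}
Let $D=\sum_{j=1}^rD_j$ be a simple normal crossing divisor, and let
$\f_0=\sum_j m_j\log|s_j|^2+h$ be $\omega$-plurisubharmonic, with $m_j>0$ and $h$ continuous. Assume that
\begin{equation}\label{eq:H}\tag{H}
\{\omega\}-2\pi\sum_j(m_j-t)_+\,c_1(D_j)\quad\text{is a K\"ahler class for all }t>0.
\end{equation}
Then $\omega_t=2\pi\sum_j(m_j-t)_+[D_j]+\beta_t$, where $\beta_t$ is of Poincar\'e type along $\bigcup_{m_j\geq t}D_j$.

Let $m$ be one of the multiplicities and set $J=\{j,\ m_j=m\}$. Let $d$ be the largest number of divisors $D_j$, $j\in J$, with a common point. As $\tau=t-m$ decreases to $0$, the following holds on $X\setminus\bigcup_{m_j>m}D_j$.
\begin{enumerate}
\item One has $|\nabla^i\Rm(\omega_t)|\leq C_i\,\tau^{-2-i}$ for all $i\geq0$, and
\[
\lim_{\tau\to0}\ \tau^2\sup R(\omega_t)=2md .
\]
\item For each $\delta>0$, the curvature stays bounded outside the tubes
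\[
\{|s_j|^2\leq e^{-(2m-\delta)/\tau}\},\qquad j\in J.
\]
\item If $x$ lies on exactly $q$ of the divisors $D_j$, $j\in J$, the rescaled flows
\[
s\longmapsto \frac{2m}{\tau^2}\,\omega_{m+\tau+\frac{\tau^2s}{2m}},
\]
based at $x$, converge smoothly to the product of $q$ cigars and flat $\C^{n-q}$.
\end{enumerate}
\end{thmA}

Here $s_j$ is a defining section of $D_j$, measured in a smooth hermitian metric. Moving base points produce no other limits (Theorem \ref{thm:cigar}). Condition \eqref{eq:H} is necessary for the first assertion. It holds when the $D_j$ are nef, and it holds for any $D$ when the $m_j$ are equal. The first assertion thus extends the main theorem of \cite{DGL26a}, where the $D_j$ are ample and $h=0$. Without such a condition, even the local Arnold multiplicities can behave differently \cite{Qin26}.

\smallskip

The exponent $2$ is not special to divisors. Let $S=R-\tr_{\omega_t}\eta=-\ddot\f_t$ denote the twisted scalar curvature. In the setting of Theorem A, the difference $R-S$ is bounded as $\tau\to0$.

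\begin{thmB}
Let $\f_0\in\PSH(X,\omega)$ be such that $T=\la(\f_0)>0$, and set $\tau=t-T$.
\begin{enumerate}
\item One always has $\displaystyle\limsup_{\tau\to0^+}\ \tau^2\sup_XS\geq T$.
\item Assume that one of the following conditions holds:
\begin{enumerate}
\item $\eta\geq0$;
\item $\f_0$ has positive Lelong numbers at finitely many points only;
\item $\f_0\in\PSH(X,\omega/2)$ and $T\leq\e_0$, where $\e_0=\e_0(X,\omega,dV_X)>0$.
\end{enumerate}
Then for small $\tau>0$,
\[
\sup_X|S|\leq\frac{C}{\tau^2}\left(\log\int_Xe^{-\f_0/(T+\tau/4)}dV_X\right)^2 .
\]
If $\f_0$ has analytic singularities, the right hand side is $O(\tau^{-2}\log^2\tau)$.
\end{enumerate}
\end{thmB}

Thus a Lelong number is never removed with the scale invariant bound $S\leq C/\tau$. Condition (c) holds for all small multiples of any quasi-plurisubharmonic function, so it does not restrict the type of the singularity. We do not know whether (a)--(c) or the logarithmic factor can be dropped. Nor do we identify the singularity model in higher codimension.

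\smallskip

The main difficulty in Theorem A is that the curvature lives at the scale $|s_j|^2\approx e^{-2m/\tau}$. A reference metric whose cap is misplaced by a small relative error in $\log|s_j|$ is exponentially far from $\omega_t$. We therefore let the flow choose the reference metric: it is diagonal, and the logarithms $F_j$ of its coefficients solve the heat equation of $\omega_t$. Comparing it with $\omega_t$ is then close to Donaldson's comparison of two solutions of the Hermitian Yang--Mills flow \cite{Don85}. The cap is located afterwards, by barriers for the scalar functions $F_j$.

We also use the bounded geometry theory of Lott and Zhang \cite{LZ11}, and the classification of eternal Ricci flows on the plane by Daskalopoulos and Sesum \cite{DS06}. The proof of Theorem B adapts the gradient estimates of Li--Yau \cite{LY86} and Perelman \cite{SeT08}, and relies on an integrability theorem of Guan and Zhou \cite{GuZh15}.

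\smallskip

In {\it Section \ref{sec:flow}} we recall the construction of the flow and collect our tools. {\it Section \ref{sec:poincare}} treats the time intervals on which no cusp contracts. In {\it Section \ref{sec:uniform}} we cross a contraction time: we compare $\omega_t$ with the moving model (Proposition \ref{pro:model}) and obtain sharp asymptotics (Proposition \ref{pro:sharp}). Theorem A is proved in {\it Section \ref{sec:higher}}, and Theorem B in {\it Section \ref{sec:general}}.

\section{The maximal flow}\label{sec:flow}

\subsection{Construction}

Let $\f_0^k$ be smooth strictly $\omega$-psh functions decreasing to $\f_0$, and let $\f^k_t$ be the smooth flows they generate. By \cite{GZ17,DNL17}, $\f_t^k$ decreases to a limit $\f_t\in\PSH(X,\omega)$ which does not depend on the approximants. This limit is the maximal flow. The convergence is locally smooth on $(0,\infty)\times\Omega$, for any open set $\Omega$ on which the Lelong numbers of $\f_0$ vanish. By \cite[Proposition 1.15]{DGL26a} one has, uniformly in $k$,
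\begin{equation}\label{eq:concave}
\f_t^k\leq C(1+t),\qquad \dot\f_t^k\geq n\log t-C,\qquad \ddot\f_t^k\leq n/t .
\end{equation}
Jensen's inequality gives $e^{(\f^k_t-\f^k_0)/t}\leq\frac1t\int_0^te^{\dot\f^k_s}ds$. Integrating over $X$ and using Fatou's lemma, we get
\begin{equation}\label{eq:jensen}
\int_Xe^{(\f_t-\f_0)/t}dV_X\leq\int_X\omega^n .
\end{equation}

\subsection{Evolution inequalities}

Norms and traces are taken with respect to $\omega_t$. We write $\Delta=\tr dd^c$, $\Box=\partial_t-\Delta$ and $|\nabla u|^2=\tr(i\partial u\wedge\bar\partial u)$, so that $\Box\chi(u)=\chi'\Box u-\chi''|\nabla u|^2$. The notation $A\asymp B$ means $C^{-1}B\leq A\leq CB$.

\begin{lem}\label{lem:bochner}
Let $\omega_t$ be a smooth local solution of \eqref{eq:KR}.
\begin{enumerate}
\item Let $\xi$ be a nowhere vanishing holomorphic vector field or $1$-form, and let $e$ be the unit vector parallel or dual to $\xi$. Then $\Box\log|\xi|^2\leq|\eta(e,\bar e)|$.
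\item For a smooth real function $u$,
\[
\Box|\nabla u|^2=2{\rm Re}\langle\nabla\Box u,\nabla u\rangle-|\nabla\nabla u|^2-|\nabla\bar\nabla u|^2-\eta(\nabla u,\overline{\nabla u}).
\]
If $\Box u=0$ and $\eta\geq-C\omega_t$, then $\Box|\nabla u|\leq C|\nabla u|$ where $\nabla u\neq0$.
\item If a K\"ahler form $\gamma$ has bisectional curvature at most $B$ and $\pm\eta\leq B'\gamma$, then $\Box\log\tr\gamma\leq(B+B')\tr\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
In Bochner's formula the Ricci term cancels against $\partial_t\omega_t$. This gives the identity in (2), as well as $\Box|\xi|^2=-|\nabla\xi|^2\pm\eta(e,\bar e)|\xi|^2$. The inequalities in (1) and (2) follow by Cauchy--Schwarz. Item (3) is the parabolic Schwarz lemma.
\end{proof}

We shall often use the following interior estimate (see \cite{SW12} and \cite[Theorem 4.1.4]{BG13}).

\begin{lem}\label{lem:EK}
Let $\omega_t$ solve \eqref{eq:KR} on $\{|Z|<r\}\times(-r^2,0]\subset\C^n\times\R$, and assume that it is uniformly equivalent to the euclidean metric. Then on the cylinder of radius $r/2$ its derivatives are bounded in terms of $r$, the equivalence constant and the derivatives of $\eta$.
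\end{lem}

By scaling, an untwisted flow on $\C^n\times\R$ which is uniformly equivalent to the euclidean metric has constant coefficients.

\subsection{Maximum principle}

Until the end of Section \ref{sec:higher} we are in the setting of Theorem A. Set
\[
L_j=-\log|s_j|^2,\qquad \Theta_j=dd^cL_j,\qquad \gamma_j=|s_j|^2\,i\partial L_j\wedge\bar\partial L_j,\qquad \Phi(y)=y-2\log y .
\]
The forms $\Theta_j$ and $\gamma_j$, defined outside $D_j$, extend smoothly to $X$. Rescaling the hermitian metrics only adds a constant to $h$, so we may assume that the $L_j$ are everywhere as large as we wish.

We fix finitely many small coordinate polydiscs $U$, with coordinates defined near $\overline U$, such that the polydiscs $\frac14U$ cover $X$. We require each $D_j$ meeting $\overline U$ to be a coordinate hyperplane, which we denote by $(z_j=0)$. Then $|s_j|^2=e^{H_j}|z_j|^2$ with $H_j$ smooth. We write $\partial_i=\partial/\partial z_i$ and $U'=\frac12U$. If $G_j$ are functions with $0\leq G_j\leq L_j+C$, then on each chart
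\begin{equation}\label{eq:diag}
\omega+\sum_je^{G_j}\gamma_j\asymp\sum_ie^{G_i}|dz_i|^2,
\end{equation}
where $G_i=0$ for the remaining coordinates. Indeed $\gamma_j=e^{H_j}|dz_j+z_j\partial H_j|^2$, and $e^{G_j}|z_j|^2$ is bounded.

\begin{lem}\label{lem:mp}
Assume that $\omega_t$ is smooth on $[a,b]\times(X\setminus D)$ and that $\omega_t\geq C_0^{-1}\omega$.
\begin{enumerate}
\item Let $u$ be continuous and bounded above on $[a,b]\times(X\setminus D)$, with $u\leq0$ at $t=a$. If $u$ is smooth and $\Box u\leq0$ on the set $\{u>0\}$, then $u\leq0$.
\item Let $u$ be smooth on $[a,b]\times(\overline U\setminus D)$, with $u\leq0$ at $t=a$. If $u\leq A$ and $\Box u\leq A$ for some $A>0$, then $u\leq CA(t-a)$ on $U'$, where $C$ only depends on $C_0$ and the fixed data.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\sum_jL_j+C(t-a)$ is a strict supersolution of the heat equation which tends to $+\infty$ near $D$. Subtracting a small multiple of it reduces (1) to the classical maximum principle. For (2), apply the same argument to $u-A\zeta-CA(t-a)$, where $\zeta\geq0$ is smooth, vanishes on $U'$ and equals $1$ on $\partial U$.
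\end{proof}

\section{Poincar\'e metrics along the flow}\label{sec:poincare}

We construct a solution $\phi_t$ one time interval after the other. We check in Proposition \ref{pro:maximal} that it is the maximal flow.

\subsection{Regular solutions}

We identify a set of indices $E$ with the divisor $\sum_{j\in E}D_j$. The metric
\[
\omega_E=\omega+\sum_{j\in E}e^{\Phi(L_j)}\gamma_j
\]
is a Poincar\'e metric along $E$. It has bounded geometry in the quasi-coordinates of \cite{Kob84}. We let $C_b^\infty(E)$ denote the space of functions on $X\setminus E$ all of whose derivatives, including the function itself, are bounded in these quasi-coordinates.

Let $t_1<\dots<t_p$ be the distinct multiplicities, and set $t_0=0$, $t_{p+1}=t_p+1$. On $[t_\ell,t_{\ell+1}]$ we put
\[
E=\{j,\ m_j>t_\ell\},\qquad \p_t=-\sum_{j\in E}\big((m_j-t)L_j+2t\log L_j\big).
\]
With $\theta_t=\omega-\sum_j(m_j-t)_+\Theta_j$ one has, outside $E$,
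\begin{equation}\label{eq:psi}
\omega+dd^c\p_t=\theta_t+2t\sum_{j\in E}\Big(e^{\Phi(L_j)}\gamma_j-\frac{\Theta_j}{L_j}\Big),
\qquad e^{\dot\p_t}dV_X\asymp\omega_E^n .
\end{equation}

\begin{defi}
A potential $\phi$ is regular at time $t$ if $\phi-\p_t\in C_b^\infty(E)$ and $\omega+dd^c\phi\asymp\omega_E$ on $X\setminus E$. We then say that $\omega+dd^c\phi$ is of Poincar\'e type along $E$. A solution on $[a,b]\subset[t_\ell,t_{\ell+1}]$ is regular if this holds uniformly in $t$.
\end{defi}

By \eqref{eq:H} there are smooth functions $w_{t_\ell}$, $1\leq\ell\leq p+1$, such that $\theta_{t_\ell}+dd^cw_{t_\ell}$ is K\"ahler. We take the $L_j$ so large that these forms absorb the terms $O(1/L_j)\Theta_j$ in \eqref{eq:psi} and in \eqref{eq:chi} below. For $\ell\geq1$ we define $w_t$ by affine interpolation, so that $\p_t+w_t$ is regular.

For $\ell=0$, let $\beta=\omega+dd^c(\p_{t_1}+w_{t_1})$. Richberg's theorem provides, for small $\delta>0$, a smooth function $h_\delta$ with $|h_\delta-h|\leq\delta$ and $\theta_0+dd^ch_\delta\geq-\frac{\delta}{2t_1}\beta$. We set $w_t^\delta=(1-t/t_1)h_\delta+(t/t_1)w_{t_1}$. Then
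\begin{equation}\label{eq:first}
\frac{t}{2t_1}\beta\leq\omega+dd^c(\p_t+w_t^\delta)\leq C(\delta)\beta\qquad\text{for }\delta\leq t\leq t_1 .
\end{equation}

\begin{prop}\label{pro:LZ}
Let $a\in[t_\ell,t_{\ell+1})$ be positive. Each potential $\phi_a$ which is regular at time $a$ generates a unique regular solution on $[a,t_{\ell+1}]$. For $t\geq a'>a$, its bounds only depend on $a$, $a'$ and $\sup|\phi_a-\p_a|$.
\end{prop}

\begin{proof}
This is the existence theorem of \cite[Theorem 4.1]{LZ11}, whose proof is unaffected by the twist. We recall the estimates in order to track the constants.

Write $\phi_t=\p_t+w_t+v$, using $w_t^\delta$ with a fixed $\delta\leq a$ if $\ell=0$. Put $\hat\omega_t=\omega+dd^c(\p_t+w_t)$ and $\hat\omega=\hat\omega_a$. The equation reads $\dot v=\log(\omega_t^n/\hat\omega^n)+f$ with $f\in C_b^\infty(E)$, so the maximum principle bounds $v$. Moreover
\[
\Box v=\dot v-n+\tr\hat\omega_t,\qquad|\Box\dot v|\leq C\tr\hat\omega,\qquad\Box\log\tr_{\hat\omega}\omega_t\leq C\tr\hat\omega .
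\]
Let $s=t-a$ and let $A$ be large. The maximum principle applied to $s\log\tr_{\hat\omega}\omega_t-Av$ and to $\dot v+Av-n\log s$ gives $\tr_{\hat\omega}\omega_t\leq e^{C/s}$ and $\dot v\geq n\log s-C$. Lemma \ref{lem:EK}, in quasi-coordinates, gives the remaining bounds.
\end{proof}

\subsection{The size of the cusps}

\begin{defi}
A metric has a cusp of size $c$ along $D_j$ if, uniformly on each chart as $z_j\to0$,
\[
A:=\frac{|dz_j|^2}{|z_j|^2\rho^2}\longrightarrow\frac1c,\qquad B:=|z_j|^2\rho^2|\partial_j|^2\longrightarrow c,\qquad\text{where }\rho=-\log|z_j|^2 .
\]
\end{defi}

Note that $AB\geq1$, with equality if and only if $\partial_j$ is orthogonal to the other coordinate directions. By \eqref{eq:psi}, the reference metrics above have cusps of size $2t$. The next lemma is close to the persistence of spatial asymptotics in \cite{LZ11}. We need a version which allows other cusps to contract in the meantime.

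\begin{lem}\label{lem:size}
Let $\omega_t$ be a smooth solution on $[a,b]\times(X\setminus D)$, with $a>0$. Assume that $\omega_t\asymp\omega+\sum_ie^{G_i}\gamma_i$, where $0\leq G_i\leq L_i+C$ for all $i$ and $G_j=\Phi(L_j)$. If $\omega_a$ has a cusp of size $2a$ along $D_j$, then $\omega_t$ has a cusp of size $2t$.
\end{lem}

\begin{proof}
The functions $u_1=\log(2tA)$ and $u_2=\log(B/2t)$ are bounded, and $u_1+u_2\geq0$. Holomorphic $1$-forms, and holomorphic vector fields tangent to $D$, have locally bounded norm. Hence a change of chart modifies $u_1$ and $u_2$ by $o(1)$ as $z_j\to0$.

Since $\rho$ is pluriharmonic, $\Box\log\rho=A$. The unit vector $e'$ parallel to $\partial_j$ satisfies $|e'|^2_\omega\leq C/\rho$. The unit vector $e$ dual to $dz_j$ satisfies $|\langle e,e'\rangle|^2=1/(AB)$, so $|e|_\omega^2\leq C(1/\rho+u_1+u_2)$. Lemma \ref{lem:bochner} yields
\[
\Box u_1\leq\frac{1-e^{u_1}}{t}+C\Big(\frac1\rho+u_1+u_2\Big),\qquad \Box u_2\leq\frac{e^{u_1}-1}{t}+\frac C\rho .
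\]
Thus $\Box u_i\leq C(y+1/\rho)$, where $y=\max(u_1,u_2)\geq0$.

Fix $b'\in(a,b]$. Let $Y$ be the upper limit of $y$ as $z_j\to0$, taken over all charts and all times in $[a,b']$. It can be computed on the polydiscs $U'$. For $\e>0$ we have $y\leq Y+\e+C_\e/\rho$ on $[a,b']$, and $y\leq\e+C_\e/\rho$ at time $a$. Also $\Box(1/\rho)=-2A/\rho\geq-C/\rho$. We can therefore apply Lemma \ref{lem:mp}(2) to $u_i-\e-(C_\e+1)e^{C'(t-a)}/\rho$, with $C'$ large. Letting $z_j\to0$ and then $\e\to0$ gives $Y\leq C(b'-a)Y$. Hence $Y=0$ when $b'-a<1/C$, and we iterate.
\end{proof}

\subsection{Small times}

\begin{prop}\label{pro:small}
There is a solution $\phi_t$ on $(0,t_1]$, regular on each $[a,t_1]$ and with cusps of size $2t$ along all the $D_j$, such that $\sup|\phi_t-\p_t-h|\to0$ as $t\to0$.
\end{prop}

\begin{proof}
Let $\phi^\delta_t$ be the regular solution on $[\delta,t_1]$ which starts from $\p_\delta+w_\delta^\delta$. By \eqref{eq:psi}, \eqref{eq:first} and the maximum principle, for every small $\delta'>0$,
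\[
w_t^\delta-Ct(1+|\log t|)\leq\phi_t^\delta-\p_t\leq w_t^{\delta'}+\delta+\delta'+C(\delta')t .
\]
Hence $|\phi_t^\delta-\p_t-h|\leq\e(t)$ for all $\delta\leq t$, where $\e$ is bounded and tends to $0$ as $t\to0$. The maximum principle then gives $|\phi^\delta-\phi^{\delta'}|\leq2\e(\delta)$ for $\delta'<\delta$.

So $\phi^\delta$ converges uniformly as $\delta\to0$. By Proposition \ref{pro:LZ} and interpolation, the convergence holds in $C_b^\infty(D)$ for $t\geq a>0$. Each $\phi_t^\delta$ has cusps of size $2t$ by Lemma \ref{lem:size}, and this property passes to the limit.
\end{proof}

\section{Uniform estimates}\label{sec:uniform}

Assume that $\phi_t$ has been constructed up to the time $m=t_\ell$, $\ell\geq1$. Assume also that it is regular on an interval ending at $m$, with cusps of size $c:=2m$ at time $m$. We set
\[
\tau=t-m,\qquad J=\{j,\ m_j=m\},\qquad E=\{j,\ m_j>m\}.
\]
From now on, regularity and $\p_t$ refer to the interval $[t_\ell,t_{\ell+1}]$. Thus
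\[
\phi_m=\p_m+w_m+u,\qquad u+2m\sum_{j\in J}\log L_j\in C_b^\infty(E\cup J).
\]

\subsection{Capping the cusps}

For large $\Lambda$ put $L_j^\Lambda=-\log(|s_j|^2+e^{-\Lambda})$. This is a smooth function on $X$, increasing in $\Lambda$, and
\[
\min(L_j,\Lambda)-\log2\leq L_j^\Lambda\leq\min(L_j,\Lambda).
\]
Writing $y=L_j^\Lambda$ and $\sigma=e^{y-\Lambda}\in(0,1]$, we have
\begin{equation}\label{eq:y}
dd^cy=(1-\sigma)\Theta_j-\sigma e^y\gamma_j,\qquad i\partial y\wedge\bar\partial y=(1-\sigma)e^y\gamma_j .
\end{equation}

\begin{lem}\label{lem:cap}
There are regular potentials $\phi_m^k$ and numbers $\Lambda_k\to\infty$ such that, uniformly in $k$,
\[
\omega+dd^c\phi_m^k\asymp\omega_E+\sum_{j\in J}e^{\Phi(L_j^{\Lambda_k})}\gamma_j .
\]
For each $M$, one has $\phi_m^k=\phi_m$ on $\{\max_{j\in J}L_j\leq M\}$ when $k$ is large.
\end{lem}

\begin{proof}
Let $\chi(y)=-\log y+y/(\Lambda+1)$, so that $-1/y\leq\chi'<0$ for $y\leq\Lambda$. By \eqref{eq:y},
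\begin{equation}\label{eq:chi}
dd^c\chi(y)=\Big(1-\sigma+\sigma(\Lambda+1-y)\frac{y}{\Lambda+1}\Big)e^{\Phi(y)}\gamma_j+(1-\sigma)\chi'\Theta_j .
\end{equation}
The bracket is bounded above and below by positive absolute constants. Hence the potential $\p_m+w_m+m\sum_{j\in J}\chi(L_j^\Lambda)$ has the required Hessian, uniformly in $\Lambda$.

Set $d_k=m\sum_{j\in J}\chi(L_j^\Lambda)-k-u$. Then $d_k\geq m\sum_{j\in J}\log L_j-k-C$. So on $\{d_k\leq1\}$ the $L_j$, $j\in J$, are bounded by a number $\Lambda_k\geq k$ which does not depend on $\Lambda$. We choose $\Lambda=\Lambda_k$. On this set the model metric of the statement is uniformly equivalent to $\omega_{E\cup J}$, and $d_k$ has uniformly bounded gradient.

Let $\mu$ be a smooth convex function with $\mu(x)=0$ for $x\leq-1$ and $\mu(x)=x$ for $x\geq1$. Put $\phi_m^k=\phi_m+\mu(d_k)$. Then $\omega+dd^c\phi_m^k$ is a convex combination of the two metrics, plus the term $\mu''(d_k)\,i\partial d_k\wedge\bar\partial d_k$. This proves the first claim. The second holds because $d_k\leq C(M)-k$ on the given set.
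\end{proof}

\subsection{A moving model}

Let $\phi^k_t$ be the regular solution starting from $\phi_m^k$. We drop the index $k$ until we pass to the limit. For $j\in J$, let $F_j$ be the bounded solution of
\[
\Box F_j=0,\qquad F_j|_{\tau=0}=\Phi(L_j^{\Lambda_k}).
\]
Then $F_j\geq1$. For $j\in E$ we set $F_j=\Phi(L_j)$, and for all other coordinates $F_i=0$.

\begin{prop}\label{pro:model}
There are constants $\tau_0,C>0$, independent of $k$, such that for $0\leq\tau\leq\tau_0$ and $j\in J$,
\begin{equation}\label{eq:model}
\omega_t\asymp\omega_E+\sum_{i\in J}e^{F_i}\gamma_i,\qquad F_j\leq L_j+C\tau,\qquad|\nabla F_j|\leq CF_j .
\end{equation}
\end{prop}

\begin{proof}
On each chart consider the functions
\[
a_i=\log|dz_i|^2+F_i,\qquad b_i=\log|\partial_i|^2-F_i .
\]
By Cauchy--Schwarz, an upper bound for all of them is equivalent to $\omega_t\asymp\sum_ie^{F_i}|dz_i|^2$. By Lemma \ref{lem:cap} and \eqref{eq:diag}, they are at most $K$ at $\tau=0$, with $K$ independent of $k$. Assume that they are at most $K+1$ on all the $U'$ for $\tau\leq\tau_1\leq1$. The constants below depend on $K$, but not on $k$ or $\tau_1$.

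First, $\omega_t\geq C^{-1}\omega$. Thus $\Box L_j\geq-C$, and Lemma \ref{lem:mp}(1) gives $F_j\leq L_j+C\tau$ for $j\in J$. Now \eqref{eq:diag} yields the first estimate in \eqref{eq:model} on all of $X$. It follows that $a_i$ and $b_i$ are bounded on the whole chart $U$.

Next, $|\Box F_i|\leq C$ for every $i$. This is clear unless $i\in E$, and in that case $\Delta F_i=\Phi'(L_i)\tr\Theta_i+2e^{F_i}\tr\gamma_i$. By Lemma \ref{lem:bochner}(1), $\Box a_i\leq C$ and $\Box b_i\leq C$. Lemma \ref{lem:mp}(2) now gives $a_i,b_i\leq K+C'\tau$ on $U'$.

For fixed $k$ the functions $a_i,b_i$ are uniformly Lipschitz in time. By continuity, our assumption therefore holds up to a time $\tau_0>0$ which is independent of $k$.

Finally $|\nabla F_j|\leq CF_j$ at $\tau=0$, by \eqref{eq:y}. This inequality propagates, by Lemmas \ref{lem:bochner}(2) and \ref{lem:mp}(1) applied to $e^{-C\tau}|\nabla F_j|-CF_j$.
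\end{proof}

\subsection{Locating the cap}

For $j\in J$ set $N_j=e^{F_j}\tr\gamma_j$. By \eqref{eq:model}, $N_j\leq C$ everywhere. Evaluating $\gamma_j$ on $\partial_j$ shows that $N_j\geq C^{-1}$ near $D_j$, hence wherever $F_j$ is large. The next lemma says that $N_j$ determines the speed of the cap.

\begin{lem}\label{lem:barrier}
Fix $j\in J$, $\kappa>0$ and $\delta\in(0,1]$. Consider a regular solution for $\tau\in[\tau',\tau'']$, with bounded solutions $F_i$, $i\in J$, of the heat equation, such that \eqref{eq:model} holds and $\partial_\tau F_j$ is bounded. Let $\e>-\tau'$ and put
\[
\Lambda=\frac{\kappa}{\tau+\e},\qquad P=\Phi(L_j^\Lambda).
\]
There is a constant $C_1$, depending only on the constants in \eqref{eq:model}, such that the following holds when $\tau''$ and $|\e|$ are small in terms of $\kappa$ and $\delta$.
\begin{enumerate}
\item If $\kappa N_j\leq(1+\delta)^{-1}$ on $\{F_j\geq\Lambda/4\}$, the inequality $F_j\geq P-C_1\tau$ propagates from $\tau'$ to $\tau''$.
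\item If $\kappa N_j\geq1+\delta$ on $\{F_j\geq\Lambda/4\}$, the inequality $F_j\leq P+C_1\tau$ propagates from $\tau'$ to $\tau''$.
\end{enumerate}
\end{lem}

\begin{proof}
With the notation of \eqref{eq:y} we have $\partial_\tau y=-\sigma\Lambda^2/\kappa$ and $e^y\tr\gamma_j=N_jy^2e^{P-F_j}$. On the set $\{|P-F_j|\leq\delta/4\}$ this gives $|\nabla y|^2\leq Cy^2$, and therefore
\[
\Box P=\Big(1-\frac2y\Big)\,\sigma\Big(N_jy^2e^{P-F_j}-\frac{\Lambda^2}{\kappa}\Big)+O(1).
\]
If $y\leq(1-\delta/8)\Lambda$, then $\sigma\leq e^{-\delta\Lambda/8}$. The first term is then at most $1$ in absolute value, since $\Lambda$ is large.

Otherwise $F_j\geq\Lambda/4$. The first term is then nonpositive in case (1), because $y\leq\Lambda$ and $e^{\delta/4}\leq1+\delta$. It is nonnegative in case (2), because $(1+\delta)(1-\delta/8)^2e^{-\delta/4}\geq1$.

Let $v=P-F_j-C_1\tau$ in case (1), and $v=F_j-P-C_1\tau$ in case (2). We have shown that $\Box v\leq0$ on $\{0<v<\delta/8\}$, provided $C_1\tau''\leq\delta/8$. Since $\sup v$ is continuous in time, Lemma \ref{lem:mp}(1) shows that $v$ cannot become positive.
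\end{proof}

We apply the lemma with $\delta=1$, $\tau'=0$ and $\e=\kappa/\Lambda_k$, so that $P=F_j$ initially. We do this once with a small value $\kappa=\kappa_-$ and once with a large value $\kappa=\kappa_+$. After decreasing $\tau_0$, we obtain in particular $F_j\leq C/\tau$, uniformly in $k$.

\smallskip

We can now let $k\to\infty$. For $\tau\geq\tau'>0$, the metrics are uniformly equivalent to $\omega_E$. The functions $v=\phi^k_t-\p_t$ satisfy
\begin{equation}\label{eq:vdot}
\dot v=\sum_{j\in J}F_j+O(1),
\end{equation}
so they are bounded away from $J$. For $\tau\geq\tau'$ they are bounded near $J$ as well. Indeed the derivatives $\partial_j\bar\partial_jv$, $j\in J$, are bounded, and we apply the maximum principle in the variables $z_j$ one after the other. Lemma \ref{lem:EK} then bounds all derivatives in quasi-coordinates.

On a compact subset of $X\setminus D$ and for large $k$, the solution $\phi_t^k$ continues $\phi_t$ smoothly through $t=m$. There Lemma \ref{lem:EK} gives bounds up to $\tau=0$, and Schauder estimates do the same for $F_j$.

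A subsequence therefore converges to a solution $\phi_t$ and to functions $F_j$. They are smooth on $[0,\tau_0]\times(X\setminus D)$, and $\phi_t$ is regular on each $[\tau',\tau_0]$. They satisfy \eqref{eq:model}, and for $j\in J$ we have $F_j|_{\tau=0}=\Phi(L_j)$ and
\begin{equation}\label{eq:crude}
\Phi(L_j^{\kappa_-/\tau})-C_1\tau\leq F_j\leq\Phi(L_j^{\kappa_+/\tau})+C_1\tau .
\end{equation}
Proposition \ref{pro:LZ} continues $\phi_t$ up to $t_{\ell+1}$. By Lemma \ref{lem:size}, the cusps along $E$ have size $2t$. This completes the induction on $\ell$.

\subsection{Back to the maximal flow}

\begin{prop}\label{pro:maximal}
One has $\phi_t=\f_t$ on $(0,t_{p+1})\times(X\setminus D)$.
\end{prop}

\begin{proof}
By construction, and by \eqref{eq:vdot} just after the contraction times,
\begin{equation}\label{eq:phibounds}
-C\sum_j\log L_j\leq\phi_t+\sum_j(m_j-t)_+L_j\leq C .
\end{equation}
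We use the following consequence of the concavity of $\log\det$. Let $u$ be a solution, and let $\chi$ be smooth on $X\setminus D$ with $\omega+dd^c\chi\geq\kappa\omega$ for some $\kappa>0$. Then $(1-\e)u+\e\chi-C(\kappa)\e t$ is a strict subsolution.

Take first $u=\phi$ and $\chi=-\e_1\sum_jL_j$, with $\e_1$ small. The subsolution tends to $-\infty$ near $D$, so we may compare it with the smooth flow $\f^k$. Letting $\e\to0$ and then $k\to\infty$ gives $\phi\leq\f$.

For the converse we need the bound
\begin{equation}\label{eq:upper}
\f_t\leq-\sum_j(m_j-t)_+L_j+C\qquad\text{for }0\leq t\leq t_{p+1}.
\end{equation}
Apply the sub-mean value inequality to $e^{\f_t/t}$ on a polydisc centered at $z\in U'$. We take the radius $|z_j|/2$ in the directions with $m_j>t$, and a fixed radius in the others. Together with \eqref{eq:jensen}, this gives $e^{\f_t(z)/t}\leq e^{C/t}\prod_{m_j>t}|z_j|^{2m_j/t-2}$, which is \eqref{eq:upper}.

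Fix $\delta\in(0,t_1)$ and $\kappa=\delta/(2t_p)$. Take $u=\f$ and $\chi=(1-\kappa)(h_{\delta'}-\sum_jm_jL_j)$, with $\delta'$ so small that $\omega+dd^c\chi\geq\kappa\omega/2$. Let $\tilde\f$ be the resulting subsolution. By \eqref{eq:phibounds} and \eqref{eq:upper},
\[
\tilde\f_t-\phi_{t+\delta}\leq-\frac{\e\delta}{2}\sum_jL_j+C\sum_j\log L_j .
\]
Hence this upper semicontinuous function attains its maximum, necessarily at $t=0$. There $\tilde\f_0\leq\f_0+\frac{\e\delta}{2}\sum_jL_j+C\e$. On the other hand, Proposition \ref{pro:small} gives $\phi_\delta\geq\f_0+\delta\sum_j\Phi(L_j)-o(1)$ as $\delta\to0$. Letting $\e\to0$ and then $\delta\to0$ gives $\f\leq\phi$.
\end{proof}

This proves the first assertion of Theorem A.

\subsection{Sharp asymptotics}

We now use the size $c=2m$ of the contracting cusps.

\begin{prop}\label{pro:sharp}
Fix $j\in J$. As $\tau\to0$ and $F_j\to\infty$, one has uniformly on each $U'$
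\begin{equation}\label{eq:sharp}
|\partial_j|^2e^{-F_j-H_j}\to c,\qquad|dz_j|^2e^{F_j+H_j}\to\frac1c,\qquad\limsup\frac{|\nabla F_j|}{F_j}\leq\frac1{\sqrt c}.
\end{equation}
Moreover, if $0<\kappa<c<\kappa'$ and $\tau$ is small enough, then
\begin{equation}\label{eq:tip}
\Phi(L_j^{\kappa/\tau})-C_1\tau\leq F_j\leq\Phi(L_j^{\kappa'/\tau})+C_1\tau .
\end{equation}
In particular $\tau\sup F_j\to c$, and $\tau F_j\to c$ uniformly on $D_j\setminus E$.
\end{prop}

\begin{proof}
Consider $a=a_j+H_j+\log c$ and $b=b_j-H_j-\log c$. They are bounded, and satisfy $\Box a\leq C$, $\Box b\leq C$ and $a+b\geq0$. At $\tau=0$ we have $e^{F_j+H_j}=|z_j|^{-2}L_j^{-2}$, so $a$ and $b$ tend to $0$ as $z_j\to0$. Thus $a,b\leq\e+C_\e/F_j$ at $\tau=0$.

By \eqref{eq:model}, the functions $e^{C\tau}/F_j$ and $e^{C\tau}F_j^2$ are supersolutions of the heat equation when $C$ is large. Lemma \ref{lem:mp}(2) gives
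\[
a,b\leq\e+C_\e e^{C\tau}/F_j+C\tau\quad\text{on }U'.
\]
This proves the first two limits.

At $\tau=0$ we also have $|\nabla F_j|\leq(c^{-1/2}+\e)F_j+C_\e$. For $\e'>0$, the function
\[
e^{-C\tau}|\nabla F_j|-(c^{-1/2}+\e)F_j-C_\e-\e'e^{C\tau}F_j^2
\]
is bounded above, so it stays nonpositive by Lemma \ref{lem:mp}(1). Letting $\e'\to0$ proves the third claim.

The upper bound in \eqref{eq:crude} gives $e^{F_j}|z_j|^2\leq C/F_j^2$. Since $\gamma_j=e^{H_j}|dz_j+z_j\partial H_j|^2$, the second limit in \eqref{eq:sharp} shows that $N_j\to1/c$. Lemma \ref{lem:barrier}(1) therefore applies with $\kappa$, and Lemma \ref{lem:barrier}(2) with $\kappa'$, for some $\delta>0$.

For the lower bound, take $\e>0$ small, and then $\tau'>0$ so small that $\kappa/(\tau'+\e)\leq\kappa_-/\tau'$. For the upper bound, take $\e<0$ small, and then $\tau'>|\e|$ so close to $|\e|$ that $\kappa'/(\tau'+\e)\geq\kappa_+/\tau'$. In both cases the required inequality holds at $\tau'$, by \eqref{eq:crude}. Letting $\e\to0$ gives \eqref{eq:tip}.
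\end{proof}

\section{Higher order estimates}\label{sec:higher}

We keep the notation of Section \ref{sec:uniform}. By \eqref{eq:model} and \eqref{eq:crude},
\begin{equation}\label{eq:grad}
|\nabla F_j|\leq C/\tau\qquad\text{for }j\in J.
\end{equation}

\subsection{Curvature bounds}

\begin{theorem}\label{thm:curv}
For small $\tau>0$ one has $|\nabla^i\Rm|\leq C_i\tau^{-2-i}$ on $X\setminus E$. For each $\delta>0$, the curvature is bounded on $\{\max_{j\in J}L_j\leq(c-\delta)/\tau\}$, uniformly in $\tau$.
\end{theorem}

\begin{proof}
Fix $x\in\frac14U\setminus E$ and a small $\tau>0$. Define a local biholomorphism $\Psi$ on the unit ball by
\[
z_j=z_j(x)+\tau e^{-F_j(x,\tau)/2}Z_j\quad(j\notin E),\qquad z_j=z_j(x)\exp\big(\tau L_j(x)Z_j\big)\quad(j\in E).
\]
For $s\in[-1,0]$ set $g(s)=\tau^{-2}\Psi^*\omega_{m+\tau+\tau^2s}$. This solves \eqref{eq:KR}, with a twist whose derivatives are uniformly bounded. For $j\in J$ put $f_j(Z,s)=F_j(\Psi(Z),\tau+\tau^2s)-F_j(x,\tau)$. By \eqref{eq:model} and \eqref{eq:grad},
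\[
g\asymp\sum_{j\in J}e^{f_j}|dZ_j|^2+\sum_{i\notin J}|dZ_i|^2,\qquad|\nabla f_j|_g\leq C,\qquad\Box f_j=0 .
\]

Let $[s_*,0]\subset[-1,0]$ be the largest interval on which $|f_j(0,s)|\leq1$ for all $j\in J$. Integrating the gradient bound along rays gives a uniform radius $r>0$ such that
\[
|f_j(Z,s)-f_j(0,s)|\leq C|Z|\leq1\qquad\text{on }\{|Z|\leq r\}\times[s_*,0].
\]
On this cylinder $g$ is uniformly equivalent to the euclidean metric. For suitable uniform constants $A$ and $A'$, the maximum principle gives
\[
|f_j(Z,s)-f_j(0,s_*)|\leq\tfrac12+A|Z|^2+A'(s-s_*).
\]
We evaluate at $(0,0)$, where $f_j$ vanishes. This shows that $s_*=-1$ or $|s_*|\geq1/(2A')$. Lemma \ref{lem:EK} now proves the first claim.

By \eqref{eq:tip}, we have $F_j=\Phi(L_j)+O(1)$ on $\{L_j\leq(c-\delta/2)/\tau\}$, at time $\tau$ and at all earlier nonnegative times. So if $L_j(x)\leq(c-\delta)/\tau$ for all $j\in J$, the flow is uniformly equivalent to $\omega_{E\cup J}$ on a backward cylinder around $x$, in quasi-coordinates. The size of this cylinder only depends on $\delta$. It may extend to times $t<m$, where the solution is regular. Lemma \ref{lem:EK} proves the second claim.
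\end{proof}

\subsection{Blow-up limits}

For $j\in J$ put $\mu_j=\min(L_j,1/\tau)$, and for $j\in E$ put $\mu_j=L_j$. The $z_j$-segment of a point of $U'$ is the straight segment which joins it to $D_j$, the other coordinates being fixed.

\begin{lem}\label{lem:shape}
Fix $j\in J$. On $U'$, the function $e^{-F_j/2}$ is $C/\tau$-Lipschitz in $z_j$, and it is at least $C^{-1}\mu_j|z_j|$. At a point whose $z_j$-segment has length at least $C\tau$, one has $e^{-F_j/2}\asymp\mu_j|z_j|$.
\end{lem}

\begin{proof}
The Lipschitz bound follows from $|\partial_j|\leq Ce^{F_j/2}$ and \eqref{eq:grad}. The lower bound follows from \eqref{eq:crude}, which also gives the reverse bound when $L_j\leq\kappa_-/\tau$.

Assume now that $L_j>\kappa_-/\tau$ at $x$, so that $\mu_j\asymp1/\tau$. Let $C_2/\tau$ be the Lipschitz constant. If $e^{-F_j(x)/2}\geq2C_2|z_j(x)|/\tau$, then $e^{-F_j/2}\geq C_2|z_j(x)|/\tau$ along the whole segment. The length of the segment is then $O(\tau)$.
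\end{proof}

We shall use the following classification \cite[Theorem 1.1]{DS06}. Let $e^f|dZ|^2$ solve $\partial_se^f=f_{Z\bar Z}$ on $\C\times\R$. Assume that at each time it is complete, has bounded positive curvature, and has finite width. The last condition holds, for instance, if the circles $\{|Z|=r\}$ have bounded length. Then
\begin{equation}\label{eq:DS}
e^{-f}=a|Z-Z_0|^2+be^{as}\qquad\text{for some }a,b>0,\ Z_0\in\C .
\end{equation}

\begin{theorem}\label{thm:cigar}
Let $x_k\in X\setminus E$ and $\tau_k\to0^+$, and set $g_k(s)=c\,\tau_k^{-2}\,\omega_{m+\tau_k+\tau_k^2s/c}$. After passing to a subsequence, there are a set $I\subset J$ with $D_I:=\bigcap_{j\in I}D_j\neq\emptyset$, and local biholomorphisms $\Psi_k$ from an exhaustion of $\C^n$ to $X\setminus E$, such that
\[
\Psi_k^*g_k\longrightarrow\sum_{j\in I}\frac{i\,dZ_j\wedge d\bar Z_j}{|Z_j|^2+e^s}+\omega_{\rm flat}\qquad\text{in }C^\infty_{\rm loc}(\C^n\times\R).
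\]
Here $\omega_{\rm flat}$ is a constant K\"ahler form in the remaining variables, and $x_k$ is the image under $\Psi_k$ of a bounded sequence.
\end{theorem}

\begin{proof}
\emph{Step 1: coordinates.} We may assume that for each $I\subset J$, the $g_k(0)$-distance from $x_k$ to $D_I$ is either bounded or tends to infinity. Here $D_\emptyset=X$. Choose a maximal set $I$ for which it is bounded, and replace $x_k$ by a point of $D_I\setminus E$ at bounded distance. The limit will be complete, so path lifting recovers the original points as images of a bounded sequence.

We may assume that all the $x_k$ lie in one polydisc $\frac14U$. Define $\Psi_k$ by
\[
\begin{cases}
z_j=c^{-1}\tau_k\,e^{-(F_j+H_j)(x_k,\tau_k)/2}\,Z_j & \text{if } j\in I,\\
z_j=z_j(x_k)\exp\big(\tau_k\,\mu_j(x_k,\tau_k)\,Z_j\big) & \text{if } j\in E\cup(J\setminus I),\\
z_j=z_j(x_k)+\tau_kZ_j & \text{otherwise.}
\end{cases}
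\]
On bounded sets, $\Psi_k$ takes values in $U'$ for large $k$, and $\Psi_k^*\eta\to0$ smoothly. Moreover $\mu_j/\mu_j(x_k,\tau_k)\to1$ for $j\in E\cup(J\setminus I)$. For $j\in I$ we set
\[
f_{j,k}=(F_j+H_j)\circ\Psi_k-(F_j+H_j)(x_k,\tau_k),
\]
viewed as a function of $(Z,s)$.

\smallskip

\emph{Step 2: convergence.} By Theorem \ref{thm:curv}, the flows $g_k$ have uniformly bounded curvature. Hence $g_k(s)$ and $g_k(0)$ are equivalent within a factor $e^{C|s|}$.

Let $y\in D_I$ be at bounded distance from $x_k$, and let $j\in J\setminus I$. The $z_j$-segment of $y$ ends on $D_I\cap D_j$. By maximality of $I$, its $g_k(s)$-length tends to infinity. Lemma \ref{lem:shape} then gives $e^{-F_j/2}\asymp\mu_j|z_j|$ at $y$.

A continuity argument along rays now shows the following. On each bounded subset of the slice $\{Z_I=0\}\times\R$, and for large $k$, the restriction of $\Psi_k^*g_k$ is equivalent to the euclidean metric. The equivalence constant does not depend on the subset.

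Starting from this slice at $s=0$, we move the variables $Z_j$, $j\in I$, one at a time. By Lemma \ref{lem:shape}, the function $e^{-f_{j,k}/2}$ is uniformly Lipschitz in $Z_j$ and at least $C^{-1}|Z_j|$. It is bounded above and below at the starting point, hence along any bounded segment. Such a segment thus has bounded length. By \eqref{eq:grad}, every $F_i$, $i\in J$, varies by a bounded amount along it.

By \eqref{eq:model}, the metrics $\Psi_k^*g_k$ are therefore locally uniformly equivalent to the euclidean metric on $\C^n\times\R$. By Lemma \ref{lem:EK}, a subsequence converges to an untwisted K\"ahler-Ricci flow $g$ with bounded curvature.

\smallskip

\emph{Step 3: splitting.} Fix $j\in I$. By Proposition \ref{pro:sharp}, $\tau_kF_j\to c$ on compact sets. Hence \eqref{eq:sharp} shows that $|dZ_j|_g|\partial_{Z_j}|_g=1$. It also shows that $f_{j,k}$ converges to $f_j:=\log g_{j\bar j}$, and that $|\nabla f_j|_g\leq1$.

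The first identity says that $g_{j\bar i}=0$ for $i\neq j$. Since $g$ is K\"ahler, $g_{j\bar j}$ only depends on $(Z_j,s)$, and the other coefficients do not depend on $Z_j$. So $g$ is the product of the flows $e^{f_j}|dZ_j|^2$, $j\in I$, with a flow in the remaining variables. The latter is uniformly equivalent to the euclidean metric by Step 2, hence constant.

\smallskip

\emph{Step 4: the cigars.} Write $f=f_j$ and $Z=Z_j$. On compact sets we have $L_j\geq F_j-C\geq(c-o(1))/\tau_k$. The upper bound in \eqref{eq:tip} then gives $e^{-F_j}\geq(1-o(1))(c/\tau_k)^2|s_j|^2$. In the limit we obtain
\[
e^{-f}\geq|Z|^2,\qquad e^{-f}|f_Z|^2\leq1,\qquad f(0,0)=0 .
\]
The first inequality shows that the width is finite. The second gives $e^{-f/2}\leq|Z|+C(s)$, so the metric is complete.

A complete ancient flow with bounded curvature has $R\geq0$. Ours is not flat at any time: otherwise $f$ would be harmonic and bounded above, hence constant. So $R>0$ by the strong maximum principle, and \eqref{eq:DS} applies. The first inequality forces $a\geq1$ and the second forces $a\leq1$. Then the first forces $Z_0=0$, and $f(0,0)=0$ gives $b=1$.
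\end{proof}

\begin{proof}[End of the proof of Theorem A]
Theorem \ref{thm:curv} gives (2) and the bounds in (1).

Let $x_k=x$ be fixed. Since $\omega_t\geq C^{-1}\omega$, we have $I=\{j\in J,\ x\in D_j\}$. The maps $\Psi_k$ are then injective on bounded sets for large $k$. The limit does not depend on the subsequence, up to isometry, which proves (3).

The scalar curvature of the limit in Theorem \ref{thm:cigar} is $\sum_{j\in I}e^s/(|Z_j|^2+e^s)\leq d$. Hence $\limsup\tau^2\sup R\leq cd$. If $x\notin E$ lies on $d$ of the divisors $D_j$, $j\in J$, then $\tau^2R(x)\to cd$. Since $c=2m$, this proves (1).
\end{proof}

\section{Arbitrary initial data}\label{sec:general}

We now prove Theorem B. Thus $\f_0\in\PSH(X,\omega)$ is arbitrary, with $T=\la(\f_0)>0$ and $\tau=t-T$. We set
\[
\mathcal Z(\tau)=\log\int_Xe^{-\f_0/(T+\tau)}dV_X .
\]

\subsection{The lower bound}

The integrability index of $\f_0$ attains its minimum $1/T$ at some point of $X$. The solution of the Demailly--Koll\'ar conjecture by Guan and Zhou \cite{GuZh15} then gives ${\rm Vol}\{\f_0<-s\}\geq C^{-1}e^{-s/T}$ for large $s$. Integrating in $s$, we get for small $\tau$
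\begin{equation}\label{eq:GZ}
\mathcal Z(\tau)\geq\log(1/\tau)-C .
\end{equation}

\begin{proof}[Proof of Theorem B (1)]
Assume that $-\ddot\f_t=S\leq a\tau^{-2}$ for small $\tau$, where $a>0$. Integrating twice in time gives $\f_t\geq a\log\tau-C$. By \eqref{eq:jensen}, $\mathcal Z(\tau)\leq\frac aT\log(1/\tau)+C$. Comparing with \eqref{eq:GZ} gives $a\geq T$.
\end{proof}

\subsection{The upper bound}

We work with the smooth flows $\f_t^k$ and omit the index $k$. All constants are independent of $k$. In case (c) we choose the approximants in $\PSH(X,\omega/2)$.

\begin{lem}\label{lem:twist}
Under (a), (b) or (c), there are $T'>T$ and $C$ such that $\eta\geq-C\omega_t$ on $[T/2,T']\times X$.
\end{lem}

\begin{proof}
Case (a) is trivial. In the other cases we show that $\tr\omega$ is bounded.

In case (c), Lemma \ref{lem:bochner}(3) gives $\Box\log\tr\omega\leq C_0\tr\omega$, and $\tr\omega\leq2n$ at $t=0$. Thus $\tr\omega\leq4n$ for $t\leq2\e_0:=1/(4nC_0)$.

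In case (b), the approximants converge smoothly away from finitely many points. On a small coordinate ball of radius $r$ centered at one of them, let $\gamma=-dd^c\log(r^2-|z|^2)$. Its bisectional curvature is at most $-1$, and $\pm\eta\leq\gamma/2$ if $r$ is small. Hence $\Box\log\tr\gamma\leq-\frac12\tr\gamma$. We conclude by applying the maximum principle to $(t-T/4)\tr\gamma$ on $[T/4,T+1]\times\{|z|\leq r/2\}$.
\end{proof}

By \eqref{eq:concave}, we can choose a constant $C$ such that $F=\dot\f_t+C\geq1$ on $[T/2,T']$. One has $\Box F=0$, $S=-\Delta F\geq-n/t$ and $\Box S=|\nabla\bar\nabla F|^2$.

\begin{prop}\label{pro:scalar}
On $[T,T']\times X$ one has $|\nabla F|^2+|S|\leq CF^2$.
\end{prop}

\begin{proof}
Let $f=\log F$ and $u=|\nabla f|^2$. Then $\Box f=u$ and $-\Delta f=u+S/F\geq u-C$. By Lemmas \ref{lem:bochner}(2) and \ref{lem:twist},
\[
\Box u\leq2{\rm Re}\langle\nabla u,\nabla f\rangle-\frac1n(u-C)_+^2+Cu .
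\]
The maximum principle bounds $(t-T/2)u$. Hence $|\nabla F|\leq CF$ for $t\geq3T/4$.

Set $Q=S+2|\nabla F|^2$. For $t\geq3T/4$ we have
\[
\Box Q\leq-|\nabla\bar\nabla F|^2+CF^2\leq-S^2/n+CF^2,\qquad\Box F^2\geq-CF^2 .
\]
Let $s=t-3T/4$ and $G=sQ-Ae^{As}F^2$, with $A$ large. Suppose that $G$ has a positive maximum. At that point $sQ\geq AF^2$, so $S\geq Q/2\geq A/(2s)$. If $A\geq4n$, it follows that $sS^2/n\geq Q$. Therefore
\[
0\leq\Box G\leq Q-sS^2/n+CsF^2-A(A-C)e^{As}F^2<0,
\]
which is absurd. So $G\leq0$, and the claim follows since $S\geq-n/t$.
\end{proof}

\begin{proof}[Proof of Theorem B (2)]
It remains to bound $F$ at time $T+\tau$. Set $b=T+\tau/2$ and $f=e^{-\f_0^k/b}$. Since $\f^k_0\geq\f_0$, the integral of $f^q$ is at most $e^{\mathcal Z(\tau/4)}$, where $q=b/(T+\tau/4)\geq1+\tau/C$. Using \eqref{eq:GZ}, we find for small $\tau$ that
\[
N:=1+\int_Xf\log^{n+1}(e+f)\,dV_X\qquad\text{satisfies}\qquad\log N\leq C\mathcal Z(\tau/4).
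\]
By Yau's theorem we can solve $(\omega+dd^cu)^n=\kappa(1+f/N)dV_X$ with $\sup u=0$, where $\kappa\asymp1$ is a normalizing constant. The density is uniformly bounded in $L\log^{n+1}L$, so $u\geq-C$ by Ko\l odziej's estimate \cite{Kol98}.

The function $u'=u+b\log(\kappa/N)$ satisfies $(\omega+dd^cu')^n\geq e^{(u'-\f_0^k)/b}dV_X$. Hence
\[
(1-t/b)\f_0^k+(t/b)u'+n\big(t\log(t/b)-t\big)
\]
is a subsolution of the flow on $[0,b]$, and $\f^k_b\geq-C\mathcal Z(\tau/4)$. By \eqref{eq:concave},
\[
\dot\f^k_{T+\tau}\leq\frac{\f^k_{T+\tau}-\f^k_b}{\tau/2}+C\leq\frac{C}{\tau}\,\mathcal Z(\tau/4).
\]
Proposition \ref{pro:scalar} now gives $|\ddot\f^k_{T+\tau}|\leq C\tau^{-2}\mathcal Z(\tau/4)^2$. This bound passes to the smooth limit $\f_t$.

Finally, if $\f_0$ has analytic singularities, computing the integral on a log resolution gives $\mathcal Z(\tau)\leq n\log(1/\tau)+C$.
\end{proof}

\end{document}
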